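# The optimal sample complexity of quantum broadcasting

Claude

*Autonomous unpublished manuscript*

A source holding copies of an unknown quantum state can serve two clients by splitting its sample, at twice the cost of serving one. Virtual broadcasting acts on one copy at a time, and beats this factor of 2 only by accepting a systematic bias. We show that no bias is needed if the copies are processed jointly. In every dimension, a physical channel serves two clients with overhead $\kappa=1.6967\ldots$ in the limit of high precision and confidence, and no protocol, physical or virtual, does better. The constant $1/\kappa$ is the mean exit time of planar Brownian motion from the square $(-1,1)^2$. We also find the optimal overhead for unequal precisions and for depolarizing bias, and show that an overhead of 2 suffices for any number of clients. Along the way, we solve the copy-by-copy problem for arbitrarily many clients.

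## I. INTRODUCTION

No quantum channel can hand an unknown state to two receivers [1, 2]. Virtual broadcasting avoids this prohibition by sampling channels and reweighting measurement outcomes [3, 4]. The reweighting increases the number of samples needed, and for two clients it costs more than dividing the sample between them [4, 5].

Tan, Aghamalyan and Narasimhachar [6] showed that a systematic bias restores sample efficiency. They reduced the trade-off to a semidefinite program, and proved that a diamond-norm bias below 42% suffices in every dimension. Wang and Xiao [7] independently solved the two-client trade-off in closed form. They also found that unbiased virtual broadcasting of qubits becomes efficient at six clients, and a seven-client protocol has since been demonstrated [8]. All these protocols treat the input copies separately. This leaves open how many copies the task itself requires.

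In this work, we answer this question for two clients. Suppose each client wants the expectation value of an observable of their choice, to precision $\varepsilon$ and with failure probability $\delta$. Let $n_0$ be the number of copies that one client alone would need. We prove that

$$(\kappa+o(1))\,n_0,\qquad \kappa=1.6967\ldots,$$

copies are necessary and sufficient as $\varepsilon,\delta\to0$, in every fixed dimension. Thus the bias that Refs. [6, 7] require can be removed altogether. Unbiased broadcasting is in fact more efficient than splitting for every number of clients $N\ge2$ and every dimension. The earlier no-go theorems remain valid for the single-copy maps they concern.

Our protocol uses two known tools. The first is the random purification channel [9, 10], recently applied to tomography [11] and to mixed-state cloning [12]. The second is the family of covariant bosonic cloners of Cerf, Ipe and Rottenberg [13], among which non-Gaussian members are known to improve the fidelity [14]. With a vacuum ancilla, such a cloner doubles each client's variance, in line with the Arthurs–Kelly relation [15], and nothing is gained. Sample complexity, however, depends on the tails of the error. That tails and variance call for different strategies is familiar from phase estimation [16]. Our main contributions are an ancilla with optimal tails and a matching lower bound. Both are related to phase-space localization problems [17].

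Section II fixes notation. Section III defines the task and solves its copy-by-copy version. Section IV gives the collective protocol. Section V proves that it is optimal and derives the trade-offs, and Section VI concludes. Auxiliary proofs are in the Appendix.

## II. NOTATION

The source holds copies of a state $\rho$ on $\mathbb C^d$, with $d\ge2$. Observables are rescaled so that $0\le O\le I$. The depolarizing map is $\Lambda^t(\rho)=(1-t)\rho+tI/d$, and it satisfies $\frac12\|\Lambda^t-\mathrm{id}\|_\diamond=|t|(1-d^{-2})$ [6]. We write $(x)_+=\max\{x,0\}$. The letter $C$ denotes constants that may change between occurrences and never depend on $\varepsilon$, $\delta$, $n$, $\rho$ or $O$.

For $\alpha\in\mathbb C^D$, the coherent state of $D$ bosonic modes is $|\alpha\rangle=e^{-|\alpha|^2/2}\bigoplus_k\alpha^{\otimes k}/\sqrt{k!}$. A pure state of $m$ modes is specified by its Bargmann function $G$, which can be any nonzero entire function on $\mathbb C^m$ with $\int|G(z)|^2e^{-|z|^2}dz<\infty$. Its Husimi distribution has density proportional to this integrand. Throughout, $g$ is a real Gaussian vector with covariance $I/4$, independent of everything else.

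For a bounded convex open set $\Omega\subset\mathbb C$, the *torsion function* $\tau_\Omega$ solves $\Delta\tau_\Omega=-2$ in $\Omega$, is continuous, and vanishes outside $\Omega$. Equivalently, $\tau_\Omega(w)$ is the mean exit time from $\Omega$ of standard Brownian motion started at $w$. It increases with $\Omega$, and $\tau_{\lambda\Omega}(0)=\lambda^2\tau_\Omega(0)$.

Let $T(r_1,r_2)=\tau_\Omega(0)$ for the rectangle $\Omega=\{|\mathrm{Re}\,w|<r_1,\ |\mathrm{Im}\,w|<r_2\}$. Separation of variables gives

$$T(r_1,r_2)=r_1^2\left[1-\frac{32}{\pi^3}\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^3\cosh\frac{(2k+1)\pi r_2}{2r_1}}\right]. \tag{1}$$

In particular $T(1,1)=0.58937\ldots$, and we define $\kappa:=1/T(1,1)=1.6967\ldots$

## III. QUANTUM BROADCASTING

In this section, we define the operational task behind Refs. [4–8] and determine what copy-by-copy virtual protocols can achieve.

**Definition 1** (Sample complexity of broadcasting). An $n$-copy protocol has two parts:

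- a channel from $n$ qudits to $N$ client registers, independent of $\rho$ and of the observables;
- for each client $i$ and observable $O$, a measurement on register $i$ with a real outcome $\hat o_i$.

We denote by $n^*(\varepsilon_1,\dots,\varepsilon_N;\delta)$ the least $n$ for which some protocol satisfies

$$\Pr\big[\,|\hat o_i-\mathrm{Tr}[O\rho]|>\varepsilon_i\,\big]\le\delta\qquad\text{for all }\rho,\ O,\ i.$$

By Hoeffding's inequality [18], a single client needs at most

$$n_0=\frac{\ln(2/\delta)}{2\varepsilon^2}$$

copies, up to rounding. The problem of distinguishing two coins shows that this count is asymptotically tight. The *overhead* of a protocol is $n/n_0$. Splitting has overhead $N$, and a protocol is *sample efficient* if its overhead is smaller.

Definition 1 covers virtual protocols, since the sampled signs can be sent in classical registers. Such a protocol implements a map $\mathcal E=x\mathcal E_+-y\mathcal E_-$ on each copy, where $\mathcal E_\pm$ are channels from one qudit to $N$ qudits, $x,y\ge0$ and $x-y=1$. Its Hoeffding overhead is $(x+y)^2$.

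**Definition 2** (Copy-by-copy overhead [6]). For $a\in[0,1]^N$, let $S(a)$ be the least value of $(x+y)^2$ over such maps whose marginals obey $\frac12\|\mathcal E_i-\mathrm{id}\|_\diamond\le a_i$.

**Proposition 1.** *Put $b_i=\sqrt{1-a_i}$, and let $s\ge0$ be the unique solution of $(d-1)s=\sum_i(b_i-s)_+$. Then*

$$S(a)=\max\{1,\,2h-1\}^2,\qquad h=ds^2+\frac d{d-1}\sum_i(b_i-s)_+^2. \tag{2}$$

The proof, in Appendix A, adapts the analysis of asymmetric cloning in Refs. [19, 20]. For $N=2$ and $b_1,b_2\ge s$, Eq. (2) is the formula of Ref. [7].

For equal biases $a$, we get $h=Nd(1-a)/(N+d-1)$. The least bias compatible with a budget $\gamma\ge1$ is therefore

$$\left(1-\frac{(1+\sqrt\gamma)(N+d-1)}{2Nd}\right)_+. \tag{3}$$

With two clients, merely matching splitting requires a bias of 9.5% for qubits, rising to 39.6% as $d\to\infty$. To do better we must leave this class of protocols.

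## IV. COLLECTIVE BROADCASTING

In this section, we construct a two-client protocol that acts on the whole sample. Set $D=d^2$ and $m=2D$. The protocol depends on a number $\nu<n$ and on an $m$-mode ancilla with Bargmann function $G$.

1. The source converts its sample into a $D$-mode coherent state of mean particle number $\nu$. Each particle carries a purification of $\rho$ in $\mathbb C^d\otimes\mathbb C^d$.
2. The source clones this state using the ancilla, and sends one clone to each client.
3. Each client counts the particles received, measures $O\otimes I$ on each, and reports the average. If there are no particles, the client reports 0.

The following lemmas describe these steps. They are proved in Appendix B.

**Lemma 1.** *There is a channel that maps $\rho^{\otimes n}$ to within trace distance $e^{-(n-\nu)^2/2n}$ of a mixture of coherent states $|\sqrt\nu\,\psi\rangle$, where every $\psi$ is a purification of $\rho$.*

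**Lemma 2** (based on [13]). *For every ancilla $G$, there is a cloning channel that, on input $|\alpha\rangle$, gives client $i$ the state $\mathbb E\,|\alpha+\xi_i\rangle\langle\alpha+\xi_i|$. The law of $\xi_i\in\mathbb C^D\cong\mathbb R^m$ does not depend on $\alpha$. If $z$ has the Husimi distribution of $G$, then $\xi_1+g$ and $\xi_2+g$ are distributed as $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$, up to fixed orthogonal transformations.*

**Lemma 3.** *Let $\varepsilon<1$ and $R=\varepsilon\sqrt\nu\ge1$. Suppose a client holds $|\sqrt\nu\,\psi+\xi\rangle$, where $\psi$ purifies $\rho$ and $\xi$ is random. Then the estimate in step 3 errs by more than $\varepsilon$ with probability at most*

$$CR\,e^{6\varepsilon R^2}\,\Pr[\,|\xi+g|\ge R\,].$$

We therefore need an ancilla for which $|\mathrm{Re}\,z|$ and $|\mathrm{Im}\,z|$ are both very unlikely to exceed $R$. For the vacuum, these probabilities decay as $e^{-R^2}$, which gives overhead 2. The next lemma improves the decay to $e^{-1.178\ldots R^2}$ for any number of modes.

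**Lemma 4.** *Fix $m$ and $r_1,r_2>0$. For all sufficiently large $R$, there is an ancilla whose Husimi distribution satisfies*

$$\Pr\big[\,|\mathrm{Re}\,z|\ge r_1R\ \text{ or }\ |\mathrm{Im}\,z|\ge r_2R\,\big]\le CR^{2m+8}e^{-2T(r_1,r_2)R^2}.$$

In what follows, $\varepsilon$ and $\delta$ are sufficiently small, with no relation assumed between them. We abbreviate

$$\omega:=\varepsilon+\frac{\ln\ln(1/\delta)}{\ln(1/\delta)}.$$

**Theorem 1.** *For fixed $d$ and $r_1,r_2>0$,*

$$n^*(r_1\varepsilon,r_2\varepsilon;\delta)\le\big(1+O(\omega)\big)\frac{n_0}{T(r_1,r_2)}.$$

*Proof.* Write $T=T(r_1,r_2)$. For large $R$, take $\nu=R^2/\varepsilon^2$ and $n=\lceil\nu(1+\sqrt{8T}\,\varepsilon)\rceil$. Once $\sqrt{8T}\,\varepsilon\le1$, the error in Lemma 1 is at most $e^{-2TR^2}$.

Use the ancilla of Lemma 4, and apply Lemma 3 to client $i$ with precision $r_i\varepsilon$. By Lemma 2, the resulting bound involves only $|\mathrm{Re}\,z|$ or $|\mathrm{Im}\,z|$, and it is the same for every purification. Each client thus fails with probability at most

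$$CR^{4d^2+9}\,e^{-(2T-C\varepsilon)R^2}, \tag{4}$$

uniformly in $\rho$ and $O$. This is at most $\delta$ if

$$R^2=\frac{\ln(1/\delta)+C'\ln\ln(1/\delta)}{2T-C\varepsilon}$$

with a large enough constant $C'$. Substituting into $n$ proves the claim. $\square$

The advantage over splitting is not confined to vanishing $\delta$. Define $R_\delta$ by $\mathrm{erfc}(R_\delta)=\delta$. By the central limit theorem, splitting followed by averaging needs $(1+o(1))R_\delta^2/\varepsilon^2$ copies when $\delta$ is fixed and $\varepsilon\to0$. An explicit ancilla does strictly better.

**Proposition 2.** *For every $d$ and every fixed $\delta<\mathrm{erfc}\sqrt{3/2}\approx0.083$,*

$$\limsup_{\varepsilon\to0}\ \varepsilon^2\,n^*(\varepsilon,\varepsilon;\delta)<R_\delta^2.$$

*Proof.* Take $G(z)=1-c\,(\sum_jz_j^2)^2$ with $c>0$ small. This function is invariant under real orthogonal transformations and under $z\mapsto iz$. Hence every real unit linear functional of $\xi_i+g$ has the law of $\mathrm{Re}\,z_1$.

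Fix $R$, and take $\nu=R^2/\varepsilon^2$ and $n=\lceil\nu+\nu^{2/3}\rceil$. The error in Lemma 1 then tends to zero. Write $(O\otimes I-\mathrm{Tr}[O\rho])\psi=\sigma v$, where $|v|=1$ and the standard deviation $\sigma$ is at most $1/2$.

Given $\xi_i$, each measurement outcome has mean $\mathrm{Tr}[O\rho]+2\sigma\,\mathrm{Re}\langle v,\xi_i\rangle/\sqrt\nu+O(1/\nu)$ and variance $\sigma^2+o(1)$. The particle number divided by $\nu$ tends to 1 in probability. By the central limit theorem,

$$\sqrt\nu\,(\hat o_i-\mathrm{Tr}[O\rho])\ \longrightarrow\ 2\sigma\,\mathrm{Re}\,z_1$$

in distribution. This holds along every convergent sequence of pairs $(\psi,O)$. By compactness, the worst-case failure probability is asymptotically at most $\Pr[|\mathrm{Re}\,z_1|\ge R]$.

To first order in $c$, the Husimi density is the vacuum density multiplied by $1-2c\,\mathrm{Re}(\sum_jz_j^2)^2$. Integrating out $z_2,\dots,z_m$ replaces the sum by $z_1^2$. Integrating out $\mathrm{Im}\,z_1$ then leaves the factor $1-2c(x^4-3x^2+\frac34)$, where $x=\mathrm{Re}\,z_1$. Therefore

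$$\Pr[|\mathrm{Re}\,z_1|\ge R]=\mathrm{erfc}(R)-\frac{2c}{\sqrt\pi}\,R\left(R^2-\tfrac32\right)e^{-R^2}+O(c^2).$$

Since $R_\delta^2>3/2$, for small $c$ this is less than $\delta$ at $R=R_\delta$. By continuity, the same holds at some $R<R_\delta$. $\square$

## V. OPTIMALITY AND TRADE-OFFS

In this section, we bound the cost of every protocol. The bound uses only pure qubit inputs, and it holds even if the source knows the observables.

**Theorem 2.** *Fix $r_j>0$ and angles $\phi_j$ for $j=1,\dots,N$, and let $\ell_j(w)=\mathrm{Re}(e^{-i\phi_j}w)$. If $\Omega=\{w:|\ell_j(w)|<r_j\text{ for all }j\}$ is bounded, then*

$$n^*(r_1\varepsilon,\dots,r_N\varepsilon;\delta)\ge\big(1-O(\omega)\big)\frac{n_0}{\tau_\Omega(0)}.$$

*Proof.* Consider the states and observables

$$\psi_w=\frac{|0\rangle+w|1\rangle}{\sqrt{1+|w|^2}},\qquad O_j=\tfrac12\big(I+e^{-i\phi_j}|0\rangle\langle1|+e^{i\phi_j}|1\rangle\langle0|\big).$$

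They satisfy $\langle\psi_w|O_j|\psi_w\rangle=\frac12+\ell_j(w)/(1+|w|^2)$.

Let client $j$ estimate $O_j$, and put $y_j=\hat o_j-\frac12$. The clients measure different registers, so $y=(y_1,\dots,y_N)$ is the outcome of a single POVM on the $n$ copies. Let $M_y\ge0$ be the density of this POVM with respect to its trace measure. The outcome density is

$$p_y(w)=\frac{P_y(w)}{(1+|w|^2)^n},\qquad P_y(w)=\big\|M_y^{1/2}(|0\rangle+w|1\rangle)^{\otimes n}\big\|^2.$$

Since $P_y$ is a sum of squared moduli of polynomials, both $P_y$ and $\ln P_y$ are subharmonic, unless $P_y\equiv0$.

Call $y$ *bad for* $w$ if some client's error exceeds its tolerance on input $\psi_w$, and *good* otherwise. For every $w$, the outcome is bad with probability at most $N\delta$. We will show that a good outcome at $w=0$ must also have appreciable probability at nearby points where it is bad.

*Step 1: the region of an outcome.* Put $L=n\varepsilon^2$. By adding unused copies, we may assume that $L$ exceeds a large constant. Choose $c$ so that $\Omega$ lies in the disc of radius $c$. Set

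$$s=\varepsilon/L,\qquad \lambda=C_1(\varepsilon^2+1/L),\qquad C_1=2(3c+1)^3/\min_jr_j.$$

We may assume $s\le\varepsilon$ and $\lambda\le1$. Define

$$K_y=\{w:|\ell_j(w)-y_j|<(1+\lambda)r_j\varepsilon\text{ for all }j\}.$$

Suppose $y$ is good for $0$. Then $0\in K_y\subset3\varepsilon\Omega$. If $w'\in\partial K_y$ and $|w-w'|<s$, then $|w|<(3c+1)\varepsilon$, and for every $j$

$$\left|\frac{\ell_j(w)}{1+|w|^2}-\ell_j(w')\right|\le|w|^3+s<\lambda r_j\varepsilon.$$

Some $j$ has $|\ell_j(w')-y_j|=(1+\lambda)r_j\varepsilon$, so $y$ is bad for $w$.

*Step 2: centering.* We claim that

$$\tau_{K_y}(0)\le\tau_{K_0}(0)=(1+\lambda)^2\varepsilon^2\tau_\Omega(0). \tag{5}$$

Consider the probability that Brownian motion from $0$ lies in $\overline{K_y}$ at finitely many given times. The constraints are jointly convex in the path and in $y$. Marginals of log-concave functions are log-concave [21], so this probability is log-concave in $y$. It is also even in $y$, and hence largest at $y=0$. Refining the times and integrating the survival probability gives Eq. (5). Passing from $\overline{K_0}$ to $K_0$ costs nothing, by scaling.

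*Step 3: the maximum principle.* The function $|w|^2+2\tau_{K_y}(w)$ is harmonic in $K_y$. So $\ln P_y-n(|w|^2+2\tau_{K_y})$ is subharmonic there, and some $w'\in\partial K_y$ satisfies

$$p_y(0)\le e^{2n\tau_{K_y}(0)}\,e^{-n|w'|^2}P_y(w').$$

Bound $P_y(w')$ by its mean over the disc $|w-w'|<s$. On this disc we have $P_y(w)\le e^{n|w|^2}p_y(w)$, and $n(|w|^2-|w'|^2)\le ns(6c\varepsilon+s)\le6c+1$. Steps 1 and 2 now give

$$p_y(0)\le\frac C{s^2}\,e^{2(1+\lambda)^2L\tau_\Omega(0)}\int_{|w|<(3c+1)\varepsilon}p_y(w)\,\mathbf 1[y\text{ bad for }w]\,d^2w.$$

*Step 4: summing over outcomes.* Integrating over all $y$ that are good for $0$ yields

$$1-N\delta\le CL^2\,e^{2(1+\lambda)^2L\tau_\Omega(0)}\,\delta.$$

Since $\lambda L=O(\varepsilon^2L+1)$, we obtain

$$\ln(1/\delta)\le2\tau_\Omega(0)\big(1+O(\varepsilon^2)\big)L+2\ln L+O(1).$$

For small $\delta$ this forces $L$ to be large, so no copies were added in Step 1. Solving for $L$ proves the theorem. $\square$

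For $N=2$ and $(\phi_1,\phi_2)=(0,\pi/2)$, the set $\Omega$ is a rectangle. Theorems 1 and 2 then match, which gives our main result.

**Theorem 3.** *For every fixed $d\ge2$ and $r_1,r_2>0$,*

$$n^*(r_1\varepsilon,r_2\varepsilon;\delta)=\big(1+O(\omega)\big)\frac{\ln(1/\delta)}{2\varepsilon^2\,T(r_1,r_2)}. \tag{6}$$

*In particular, the optimal overhead of unbiased broadcasting to two clients with equal precision tends to $\kappa=1.6967\ldots$*

Splitting has a simple place in this picture. Its overhead $r_1^{-2}+r_2^{-2}$ equals $1/\tau_E(0)$, where $E$ is the ellipse inscribed in the rectangle. The rectangle is strictly larger, so splitting is suboptimal for every ratio of precisions.

We can also reinstate the bias. Ref. [6] shows that depolarizing bias is optimal for copy-by-copy protocols, so we consider bias of that form.

**Corollary 1.** *Suppose client $i$ only needs $\mathrm{Tr}[O\Lambda^{t_i}(\rho)]$ to precision $\varepsilon$, where $0\le t_i<1$. As $\varepsilon,\delta\to0$, the optimal overhead tends to $1/T\big(\frac1{1-t_1},\frac1{1-t_2}\big)$. For equal biases this is $\kappa(1-t)^2$, and the least depolarizing bias compatible with a budget $\gamma$ is*

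$$\frac{d^2-1}{d^2}\left(1-\sqrt{\gamma/\kappa}\right)_+. \tag{7}$$

*Proof.* The target equals $(1-t_i)\mathrm{Tr}[O\rho]$ plus a known constant. Estimating it to precision $\varepsilon$ is equivalent to estimating $\mathrm{Tr}[O\rho]$ to precision $\varepsilon/(1-t_i)$. Now apply Theorem 3. $\square$

The table compares the diamond-norm bias needed for two clients.

| Budget and dimension | Upper bound of [6] | Copy-by-copy optimum, [7] and Eq. (3) | Collective, Eq. (7) |
|---|---|---|---|
| $\gamma=1$, $d=2$ | 0.375 | 0.250 | 0.174 |
| $\gamma=1$, large $d$ | 0.500 | 0.500 | 0.232 |
| $\gamma=1.8$, $d=2$ | 0.311 | 0.122 | 0 |
| $\gamma=1.8$, large $d$ | 0.415 | 0.415 | 0 |

Finally, we turn to larger networks. The upper bound below applies the purify-and-measure strategy of Ref. [11].

**Theorem 4.** *For fixed $d\ge2$ and $N\ge3$, as $\varepsilon,\delta\to0$,*

$$\frac\pi N\cot\frac\pi{2N}-o(1)\le\frac{n^*(\varepsilon,\dots,\varepsilon;\delta)}{n_0}\le2+o(1).$$

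*Proof.* For the lower bound, apply Theorem 2 with $r_j=1$ and $\phi_j=\pi j/N$. Then $\Omega$ is a regular $2N$-gon of area $2N\tan(\pi/2N)$. Among planar domains of given area, the disc maximizes $\sup\tau_\Omega$ [22]. Hence $\tau_\Omega(0)\le\mathrm{area}(\Omega)/2\pi$.

For the upper bound, the source heterodynes the state of Lemma 1 and announces the outcome $\sqrt\nu\,\psi+\zeta$. Here $\zeta$ is a standard complex Gaussian vector in $\mathbb C^D$. Each client evaluates $O\otimes I$ on the normalized outcome. By Eq. (8) below, the error is at most $|\zeta|/\sqrt\nu$.

With $R=\varepsilon\sqrt\nu\ge1$, we have $\Pr[|\zeta|>R]\le CR^{2D}e^{-R^2}$. Taking $n=\lceil\nu(1+2\varepsilon)\rceil$ makes the error in Lemma 1 at most $e^{-R^2}$. So $R^2=(1+o(1))\ln(1/\delta)$ suffices, and $n=(2+o(1))n_0$. $\square$

The lower bound exceeds $1.81$ at $N=3$ and equals $2-O(N^{-2})$ for large $N$. By comparison, the unbiased copy-by-copy overhead approaches $(2d-1)^2$ for large $N$.

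## VI. CONCLUSIONS AND FUTURE DIRECTIONS

We have determined the leading-order sample complexity of broadcasting to two clients, over all protocols and in every dimension. The bias needed by virtual broadcasting comes from processing copies separately. A collective physical channel achieves overhead $\kappa<2$ without bias, and this value is optimal.

Several questions remain open. The constant $\kappa$ is asymptotic: the prefactor in Eq. (4) is negligible only when $\ln(1/\delta)$ is large compared with $d^2\ln\ln(1/\delta)$. At fixed $\delta$, Proposition 2 gives a strict gain but not the optimal one. It would be useful to know how many copies must be processed jointly to obtain a gain, and whether near-optimal ancillas can be prepared efficiently. For $N\ge3$ we have only bounded the optimal overhead. Is the polygon bound of Theorem 2 attained?

## REFERENCES

[1] W. K. Wootters and W. H. Zurek. A single quantum cannot be cloned. *Nature* 299, 802 (1982).

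[2] H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa, and B. Schumacher. Noncommuting mixed states cannot be broadcast. *Phys. Rev. Lett.* 76, 2818 (1996).

[3] A. J. Parzygnat, J. Fullwood, F. Buscemi, and G. Chiribella. Virtual quantum broadcasting. *Phys. Rev. Lett.* 132, 110203 (2024).

[4] H. Yao, X. Liu, C. Zhu, and X. Wang. Optimal unilocal virtual quantum broadcasting. *Phys. Rev. A* 110, 012458 (2024).

[5] Y. Xiao, X. Liu, and Z. Liu. No practical quantum broadcasting: Even virtually. *Phys. Rev. Lett.* 135, 090202 (2025).

[6] M. S. Tan, D. Aghamalyan, and V. Narasimhachar. Approximate virtual quantum broadcasting. arXiv:2603.19476.

[7] X. Wang and Y. Xiao. Practical quantum broadcasting. arXiv:2603.19089.

[8] B. Wang et al. Broadcasting quantum information with Dicke entanglement. arXiv:2612.30654.

[9] E. Tang, J. Wright, and M. Zhandry. Conjugate queries can help. arXiv:2510.07622.

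[10] F. Girardi, F. A. Mele, and L. Lami. Random purification channel made simple. arXiv:2511.23451.

[11] A. Pelecanos, J. Spilecki, E. Tang, and J. Wright. Mixed state tomography reduces to pure state tomography. arXiv:2511.15806.

[12] M. Fanizza, D. Grinko, T. Scharnhorst, and J. Spilecki. Optimal cloning of mixed states. arXiv:2608.27298. See also S. Jeon, V. Sohn, and C. Oh, arXiv:2608.24484.

[13] N. J. Cerf, A. Ipe, and X. Rottenberg. Cloning of continuous quantum variables. *Phys. Rev. Lett.* 85, 1754 (2000).

[14] N. J. Cerf, O. Krüger, P. Navez, R. F. Werner, and M. M. Wolf. Non-Gaussian cloning of quantum coherent states is optimal. *Phys. Rev. Lett.* 95, 070501 (2005).

[15] E. Arthurs and J. L. Kelly. On the simultaneous measurement of a pair of conjugate observables. *Bell Syst. Tech. J.* 44, 725 (1965).

[16] H. Imai and M. Hayashi. Fourier analytic approach to phase estimation. arXiv:0810.5602.

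[17] I. Daubechies. Time-frequency localization operators: a geometric phase space approach. *IEEE Trans. Inf. Theory* 34, 605 (1988). For recent eigenvalue estimates, see A. Kulikov, arXiv:2603.07407.

[18] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Am. Stat. Assoc.* 58, 13 (1963).

[19] A. Kay, D. Kaszlikowski, and R. Ramanathan. Optimal cloning and singlet monogamy. *Phys. Rev. Lett.* 103, 050501 (2009).

[20] I. Nechita, C. Pellegrini, and D. Rochette. The asymmetric quantum cloning region. arXiv:2209.11999.

[21] A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 335 (1973).

[22] G. Talenti. Elliptic equations and rearrangements. *Ann. Scuola Norm. Sup. Pisa* 3, 697 (1976).

[23] L. Hörmander. *An Introduction to Complex Analysis in Several Variables*, 3rd ed. North-Holland, 1990. Theorem 4.4.2.

## VII. APPENDIX

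### A. Copy-by-copy broadcasting

*Proof of Proposition 1.* Put $\beta_i=\frac d{d-1}(b_i-s)_+$. The equation for $s$ gives $\sum_i\beta_i=ds$, and hence

$$\sum_i\beta_i^2+\frac1d\sum_{i\ne j}\beta_i\beta_j=\sum_i\beta_ib_i=h.$$

Label the input $B$ and the outputs $B_1,\dots,B_N$. Let $\Pi_i$ project onto the maximally entangled state $|\Phi\rangle$ of $BB_i$. Then $\|\Pi_i\Pi_j\|=1/d$ for $i\ne j$. The expectation of $\Pi_i$ in a normalized Choi operator is the entanglement fidelity of marginal $i$.

*Lower bound.* The diamond-norm constraint forces the $i$th fidelity of $\mathcal E$ to be at least $b_i^2$. Let $\Psi$ purify $x$ times the Choi state of $\mathcal E_+$. The fidelities of $\mathcal E_-$ are nonnegative, so $\|\Pi_i\Psi\|\ge b_i$. For $\beta_i>0$, set $e_i=\Pi_i\Psi/\|\Pi_i\Psi\|$. Since $|\langle e_i,e_j\rangle|\le1/d$ for $i\ne j$,

$$0\le\Big\|\Psi-\sum_i\beta_ie_i\Big\|^2\le x-2h+h.$$

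Thus $x\ge\max\{1,h\}$, and $x+y=2x-1$ gives the bound.

*Upper bound.* The case $h=0$ is trivial. Otherwise take $e_i=|\Phi\rangle_{BB_i}\otimes|0\rangle^{\otimes(N-1)}$ and $\Psi=\sum_i\beta_ie_i$. For $j\ne i$ we have $\Pi_ie_j=e_i/d$. It follows that $\|\Psi\|^2=h$ and $\|\Pi_i\Psi\|=\max\{b_i,s\}\le1$.

Averaging $|\Psi\rangle\langle\Psi|/h$ over conjugation by $\bar U\otimes U^{\otimes N}$ gives the Choi state of a covariant channel $\mathcal E_+$. Averaging $|0\rangle_B|1\rangle^{\otimes N}$ in the same way gives a covariant channel $\mathcal E_-$, all of whose fidelities vanish.

With $x=\max\{1,h\}$, the map $x\mathcal E_+-(x-1)\mathcal E_-$ has fidelities $F_i\in[b_i^2,1]$. Its marginals are depolarizing by covariance. Their biases are therefore $1-F_i\le a_i$. $\square$

### B. Proofs of the lemmas

*Proof of Lemma 1.* For every $k$, there is a channel that maps $\rho^{\otimes k}$ to $\mathbb E_U\,|\psi_U\rangle\langle\psi_U|^{\otimes k}$ for all $\rho$ [9, 10]. Here $\psi_U=(I\otimes U)\psi$, where $\psi$ is any fixed purification of $\rho$ and $U$ is Haar random in $U(d)$.

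Draw $k$ from the Poisson distribution with mean $\nu$. If $k\le n$, apply this channel to $k$ copies and regard its symmetric output as a $k$-particle state. If $k>n$, output the vacuum.

Without the cutoff at $n$, the output would be $\mathbb E_U\sum_ke^{-\nu}\frac{\nu^k}{k!}|\psi_U\rangle\langle\psi_U|^{\otimes k}$. This is the average of the coherent states $|\sqrt\nu\,e^{i\vartheta}\psi_U\rangle$ over $U$ and a uniform phase $\vartheta$. By the Chernoff bound, the cutoff is exceeded with probability at most $e^{-(n-\nu)^2/2n}$. $\square$

*Proof of Lemma 2.* Let $(q,p)$ be the input quadratures, with $[q_j,p_k]=i\delta_{jk}$. Split the ancilla's positions and momenta into halves, $X=(X',X'')$ and $Y=(Y',Y'')$. Define

$$q^{(1)}=q+X',\quad p^{(1)}=p+X'',\qquad q^{(2)}=q+Y'',\quad p^{(2)}=p-Y'.$$

Each pair obeys the canonical commutation relations, and the two pairs commute with each other. So these operators extend to a canonical basis, which is implemented by a Gaussian unitary. Discarding the remaining $D$ modes defines the channel.

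The components of $X$ commute and are independent of the input. The characteristic function of the first output therefore factorizes, and that output is the input displaced by the random vector $\xi_1=X/\sqrt2$. In the same way, $\xi_2=(Y'',-Y')/\sqrt2$.

Finally, the two marginals of the Husimi distribution are the laws of $X/\sqrt2$ and $\pm Y/\sqrt2$, each convolved with the law of $g$. $\square$

*Proof of Lemma 3.* Condition on $\xi$, and suppose first that $|\xi|<R$. The client receives a Poisson number $k$ of copies of the normalized vector $\psi_\xi\propto\sqrt\nu\,\psi+\xi$. The mean of $k$ is $\nu'=|\sqrt\nu\,\psi+\xi|^2\ge\nu(1-\varepsilon)^2$.

The trace distance between $\psi_\xi$ and $\psi$ is the sine of the angle between their rays, which is at most $|\xi|/\sqrt\nu$. Since $0\le O\le I$,

$$\big|\langle\psi_\xi|O\otimes I|\psi_\xi\rangle-\mathrm{Tr}[O\rho]\big|\le|\xi|/\sqrt\nu. \tag{8}$$

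Put $h=(R-|\xi|)_+$ and $s=h/\sqrt\nu\le\varepsilon$. Failure requires the sample average to deviate from its mean by more than $s$. By Hoeffding's inequality, this has probability at most $2e^{-2ks^2}$, a bound that is trivially valid for $k=0$. Averaging over $k$, and using $1-e^{-2s^2}\ge2s^2(1-\varepsilon)$, gives

$$\Pr[\text{failure}\mid\xi]\le2e^{-\nu'(1-e^{-2s^2})}\le2e^{-2(1-\varepsilon)^3h^2}\le2e^{6\varepsilon R^2}e^{-2h^2}.$$

The last bound also holds when $|\xi|\ge R$, because then $h=0$.

On the other hand, $|\xi+g|\ge R$ whenever the component of $g$ along $\xi$ lies in $[h,h+1/R]$. Since $h\le R$ and $R\ge1$, this event has probability at least $\sqrt{2/\pi}\,R^{-1}e^{-2h^2-6}$. Combining the two bounds and averaging over $\xi$ proves the lemma. $\square$

*Proof of Lemma 4.* We first construct a suitable function of one variable, and then lift it to $m$ variables. Put $R_i=r_iR$ and $T=T(r_1,r_2)$, and assume $R,R_1,R_2\ge2$. Let $\tau$ be the torsion function of the rectangle $Q=\{|\mathrm{Re}\,w|<R_1,\ |\mathrm{Im}\,w|<R_2\}$, and set

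$$u(w)=|w|^2+2\tau(w),\qquad u(0)=2TR^2.$$

*Step 1: properties of $u$.* The function $u$ is continuous, even, and harmonic in $Q$. Outside $Q$ it equals its subharmonic minorant $|w|^2$, so the sub-mean-value inequality holds there too. Hence $u$ is subharmonic on $\mathbb C$.

Comparison with the two strips containing $Q$ gives

$$\tau(w)\le\big(R_1^2-(\mathrm{Re}\,w)^2\big)_+,\qquad\tau(w)\le\big(R_2^2-(\mathrm{Im}\,w)^2\big)_+. \tag{9}$$

In particular, $\tau(w)\le CR\,\mathrm{dist}(w,Q^c)$. For any $\eta\in\mathbb C$, the difference $\tau(w+\eta)-\tau(w)$ is harmonic on $Q\cap(Q-\eta)$, and is at most $CR|\eta|$ in modulus elsewhere. By the maximum principle, $\tau$ is Lipschitz with constant $CR$.

*Step 2: an entire function of one variable.* We use Hörmander's theorem [23] in the following form. If $\varphi$ is subharmonic on $\mathbb C$ and $\int|f|^2e^{-\varphi}<\infty$, then $\bar\partial v=f$ has a solution with

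$$\int|v|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int|f|^2e^{-\varphi}.$$

Let $\theta=1-R^{-2}$, and choose $H$ holomorphic in $Q$ with $\mathrm{Re}\,H=\theta u$. Fix a smooth cutoff $0\le\chi\le1$ that is supported in the unit disc and equals 1 near $0$. Apply the theorem with

$$f=e^{H/2}\,\bar\partial\chi,\qquad\varphi=\theta u+\ln|w|^2.$$

The right-hand side is $\int|\bar\partial\chi|^2|w|^{-2}$, which is an absolute constant.

The function $F=\chi e^{H/2}-v$ is entire. Near the origin, $v$ is holomorphic and $|v|^2/|w|^2$ is integrable, so $v(0)=0$. Therefore

$$|F(0)|^2=e^{\theta u(0)}=e^{2TR^2-2T},\qquad\int|F|^2e^{-\theta u}(1+|w|^2)^{-3}\le C.$$

Now bound $|F(w)|^2$ by its mean over the disc of radius $1/(R+|w|)$ about $w$. By Step 1, $u$ varies by at most $C$ on this disc. We obtain

$$|F(w)|^2\le C(R+|w|)^8e^{\theta u(w)}. \tag{10}$$

Replacing $F$ by its even part preserves both $F(0)$ and Eq. (10), so we may assume that $F$ is even.

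*Step 3: lifting to $m$ modes.* For $z\in\mathbb C^m$, define

$$G(z)=F(w),\qquad w^2=\sum_jz_j^2.$$

Since $F$ is even, $G$ is well defined and entire. We have $|w|\le|z|$. Taking the real part of the equation for $w^2$ gives $(\mathrm{Re}\,w)^2-(\mathrm{Im}\,w)^2=|\mathrm{Re}\,z|^2-|\mathrm{Im}\,z|^2$. Consequently,

$$0\le|z|^2-|w|^2=2\big(|\mathrm{Re}\,z|^2-(\mathrm{Re}\,w)^2\big)=2\big(|\mathrm{Im}\,z|^2-(\mathrm{Im}\,w)^2\big). \tag{11}$$

Let $A$ be the set where $|\mathrm{Re}\,z|\ge R_1$ or $|\mathrm{Im}\,z|\ge R_2$. On $A$, Eqs. (9) and (11) give $2\tau(w)\le|z|^2-|w|^2$, that is, $u(w)\le|z|^2$. By Eq. (10),

$$\int_A|G|^2e^{-|z|^2}dz\le C\int_{\mathbb C^m}(R+|z|)^8e^{-|z|^2/R^2}dz\le CR^{2m+8}.$$

The complement of $A$ is bounded, so $G$ is normalizable. The sub-mean-value inequality gives

$$\int_{\mathbb C^m}|G|^2e^{-|z|^2}dz\ge\pi^m|G(0)|^2=\pi^me^{2TR^2-2T}.$$

The Husimi probability of $A$ is the ratio of these two integrals, which proves the lemma. $\square$
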